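\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Bone}{\mathcal{B}_1}
\newcommand{\Fsup}{F_{\Omega}^{\sup}}

\begin{document}

\title{A Short Proof of the Existence of Extremals for the\\ Singular Moser-Trudinger Inequality in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csat\'o and Roy proved that on a bounded smooth domain $\Omega\subset\re^2$ the functional
$$
  \int_{\Omega}\frac{e^{\alpha u^2}-1}{|x|^{\beta}},\qquad
  \alpha>0,\quad 0\leq\beta<2,\quad \frac{\alpha}{4\pi}+\frac{\beta}{2}\leq 1,
$$
has a maximum on the unit ball of $W_0^{1,2}(\Omega)$. We give a short and self-contained proof of their theorem. It needs no blow-up analysis, no conformal maps and no weighted isoperimetric inequality. The results of Carleson-Chang and Flucher for $\beta=0$ are not assumed: they are proved at the same time.
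\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 46E35, Secondary 35J20.}
\footnotetext{\textit{Key words and phrases.} Singular Moser-Trudinger inequality, maximizer, conformal radius.}}

\section{Introduction}

Consider a bounded domain $\Omega\subset\re^2$ and the functions $u\in W_0^{1,2}(\Omega)$ with $\|\nabla u\|_{L^2}\leq1$. Sharpening a result of Trudinger \cite{Trudinger}, Moser \cite{Moser} showed that $\int_\Omega e^{4\pi u^2}$ is bounded on this class. A maximizer was found by Carleson and Chang \cite{CC} on balls, by Struwe \cite{Struwe} on domains near a ball, and by Flucher \cite{Flucher} on general domains. Adimurthi and Sandeep \cite{AS} proved that $\int_\Omega e^{\alpha u^2}|x|^{-\beta}$ is bounded on the same class whenever
\begin{equation}\label{eq:range}
  \alpha>0,\qquad 0\leq\beta<2,\qquad \frac{\alpha}{4\pi}+\frac{\beta}{2}\leq1.
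\end{equation}
The purpose of this paper is to give a short proof of the corresponding existence theorem, due to Csat\'o and Roy \cite{CR}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $\Omega\subset\re^2$ be bounded, open and connected, with smooth boundary. Then the functional
$$
  F_\Omega(u)=\int_\Omega\frac{e^{\alpha u^2}-1}{|x|^\beta}\,dx
$$
attains its supremum on $\{u\in W_0^{1,2}(\Omega):\|\nabla u\|_{L^2}\leq1\}$.
\end{theorem}

The proof in \cite{CR} develops Flucher's method, and was carried over to higher dimensions in \cite{CNR}. For simply connected domains a much simpler proof by conformal mapping is given in \cite{CR2}. Another approach is the blow-up analysis of subcritical maximizers, see Yang-Zhu \cite{YZ} and Iula-Mancini \cite{IM}. For other proofs of the Carleson-Chang theorem on the ball see Mancini-Martinazzi \cite{MM} and Li-Sun \cite{LS}.

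The obstacle is that a maximizing sequence might concentrate at a point, which can be taken to be the origin. As in \cite{CC,Flucher,CR}, we exclude this by comparing two numbers. Let $L_\Omega(0)$ be the largest contribution that arbitrarily small balls around $0$ can make to $F_\Omega$, let $I_\Omega$ be the conformal radius at $0$, and let $a=1-\beta/2$. In the main case, where $0\in\Omega$ and $\alpha=4\pi a$, we show that the supremum $\Fsup$ satisfies
\begin{equation}\label{eq:chain}
  L_\Omega(0)\leq\frac{\pi e}{a}\,I_\Omega^{2a}<\Fsup .
\end{equation}
This scheme and the value of the threshold are known. The simplification lies in the proof of \eqref{eq:chain}, which rests on three elementary estimates, Lemmas \ref{lem:tail}, \ref{lem:area} and \ref{lem:pointwise}. We describe the steps and their sources.
\smallskip

\textit{Section \ref{sec:notation}.} We fix the notation and state the textbook facts on symmetrization and Green's function that will be used.
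\smallskip

\textit{Section \ref{sec:prelim}.} We prove a version of the alternative of Lions \cite{Lions}. A single cut-off function suffices.
\smallskip

\textit{Section \ref{sec:ball}.} We prove one explicit inequality on the ball, which contains the embeddings of Moser and Adimurthi-Sandeep as well as the concentration bound of Carleson-Chang. The reduction to the half-line is that of \cite{Moser,AS}. Cutting the half-line at a point beyond which little energy remains is an idea of \cite{CC}; see also the simplified version in \cite{IM}, based on Onofri's inequality. We estimate the remaining tail by normalizing the integrand to a probability density and bounding a mean and a variance. Such Gibbs densities are used in \cite{LS}, together with monotone transport, to pass to a dual problem.
\smallskip

\textit{Section \ref{sec:balltodomain}.} We prove the strict inequality in \eqref{eq:chain}. The test function is that of \cite{CC}, moved to $\Omega$ by Hersch's harmonic transplantation \cite{Hersch}, as in \cite{Flucher,CR}. At this point \cite{CR} relies on the weighted isoperimetric inequality of \cite{Csato}. We use the divergence theorem and Jensen's inequality instead.
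\smallskip

\textit{Section \ref{sec:domaintoball}.} We prove the first inequality in \eqref{eq:chain}. The corresponding step is the longest part of \cite{CR}, where a concentrating sequence is modified several times. We replace it by a pointwise inequality, valid for every admissible function and obtained by projecting orthogonally onto $W_0^{1,2}(B_r)$. This splitting and its relation to the conformal radius are familiar from the Gaussian free field \cite{DS}. Orthogonal corrections between nested domains were recently used by Chen and Deng \cite{CD} to find the concentration level of the Adams functional in $\re^{2m}$, $m\geq2$. The way we absorb the harmonic part resembles the way a constant is absorbed in Ruf \cite{Ruf}.
\smallskip

\textit{Section \ref{sec:proof}.} We deduce Theorem \ref{thm:main}. The case $0\in\partial\Omega$ is handled by enlarging the domain, as in \cite{CR}.

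\section{Notation and Definitions}\label{sec:notation}

From now on $\Omega$, $\alpha$ and $\beta$ are as in Theorem \ref{thm:main}. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\sigma$ for arc length.
\smallskip

$-$ We set
$$
  a=1-\frac\beta2\in(0,1],\qquad d\mu=|x|^{-\beta}dx .
$$
Thus $\alpha\leq4\pi a$ and $\mu(\Omega)<\infty$.
\smallskip

$-$ Functions in $W_0^{1,2}(\Omega)$ are extended by zero to $\re^2$. This space carries the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, with norm $\|\cdot\|$ and closed unit ball $\Bone(\Omega)$. The inequality of Adimurthi-Sandeep, which is Moser's inequality if $\beta=0$, reads
\begin{equation}\label{eq:AS}
  \sup_{u\in\Bone(\Omega)}\int_\Omega e^{4\pi a u^2}d\mu<\infty .
\end{equation}
A proof is included below, see Remark \ref{rem:AS}.
\smallskip

$-$ For $x\in\Ob$ we define
$$
  \Fsup=\sup_{u\in\Bone(\Omega)}F_\Omega(u),\qquad
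  L_\Omega(x)=\lim_{\epsilon\to0}\ \sup_{u\in\Bone(\Omega)}\int_{B_\epsilon(x)}\big(e^{\alpha u^2}-1\big)\,d\mu .
$$
The limit exists by monotonicity. Clearly $\Fsup>0$, and $L_\Omega(x)\leq L_{\Omega'}(x)$ if $\Omega\subset\Omega'$.
\smallskip

$-$ We denote by $\mathcal K$ the set of locally absolutely continuous $w:[0,\infty)\to\re$ with $w(0)=0$ and $\int_0^\infty (w')^2\leq1$.
\smallskip

$-$ For $v\in\Bone(B_r)$ let $v^*$ be the Schwarz symmetrization of $|v|$. The inequalities of P\'olya-Szeg\H{o} and Hardy-Littlewood (see \cite{Kesavan}) give
\begin{equation}\label{eq:symm}
  v^*\in\Bone(B_r),\qquad
  \int_{B_\epsilon}e^{\alpha v^2}d\mu\leq\int_{B_\epsilon}e^{\alpha (v^*)^2}d\mu\quad\text{for }0<\epsilon\leq r,
\end{equation}
since the weight $|x|^{-\beta}\chi_{B_\epsilon}$ is radial and nonincreasing.
\smallskip

$-$ If $0\in\Omega$, let $H\in C^\infty(\Ob)$ be the harmonic function with boundary values $\log|x|$, and put
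$$
  g=H-\log|x|,\qquad I_\Omega=e^{H(0)},\qquad U_s=\{x\in\Omega: g(x)>s\},
$$
with $g(0)=+\infty$. So $g/(2\pi)$ is the Green's function with pole at $0$, and $g>0$ in $\Omega$. The conformal radius $I_\Omega$ is the quantity denoted $I_\Omega(0)$ in \cite{CR}. For $s>0$ the open set $U_s$ contains $0$ and has compact closure in $\Omega$. By Sard's theorem almost every $s>0$ is a regular value of $g$. For such $s$ the boundary $\partial U_s=\{g=s\}$ is smooth, with outer normal $\nu=-\nabla g/|\nabla g|$, and Green's representation formula gives
\begin{equation}\label{eq:green}
  \frac1{2\pi}\int_{\partial U_s}\varphi\,|\nabla g|\,d\sigma=\varphi(0)
  \qquad\text{for every $\varphi$ harmonic in $\Omega$.}
\end{equation}
In particular $|\nabla g|\,d\sigma/(2\pi)$ is a probability measure on $\partial U_s$.

\section{Preliminary Results on Compactness}\label{sec:prelim}

The two statements of this section reduce Theorem \ref{thm:main} to an estimate at one point.

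\begin{lemma}\label{lem:compact}
If $u_i\rightharpoonup u$ in $W_0^{1,2}(\Omega)$ and $\alpha\limsup_{i\to\infty}\|u_i-u\|^2<4\pi a$, then $F_\Omega(u_i)\to F_\Omega(u)$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(\Omega)$ close to $u$ and $\theta\in(0,1)$ close to $1$, so that
$$
  z_i=\sqrt{\frac{\alpha}{4\pi a}}\ \frac{u_i-\varphi}{\theta}\in\Bone(\Omega)\quad\text{for all large }i.
$$
By convexity $u_i^2\leq\theta^{-1}(u_i-\varphi)^2+(1-\theta)^{-1}\varphi^2$, hence $\alpha u_i^2\leq4\pi a\theta z_i^2+C$ with $C$ independent of $i$. By \eqref{eq:AS} the functions $e^{\alpha u_i^2}$, for large $i$, are bounded in $L^{1/\theta}(\Omega,\mu)$. By Rellich's theorem they converge to $e^{\alpha u^2}$ in Lebesgue measure, and so in $\mu$-measure. Vitali's theorem gives the claim.
\end{proof}

\begin{proposition}\label{prop:alternative}
Suppose that $\Fsup$ is not attained. Then $\alpha=4\pi a$, and there is $x_0\in\Ob$ with
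$$
  \Fsup\leq L_\Omega(x_0).
$$
If $\beta>0$, then $x_0=0$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Take a maximizing sequence $\{u_i\}$. Since $F_\Omega(tu)\geq F_\Omega(u)$ for $t\geq1$, we may assume $\|u_i\|=1$. Along a subsequence, $u_i\rightharpoonup u\in\Bone(\Omega)$ and $|\nabla u_i|^2dx$ converges weakly to a probability measure $m$ on $\Ob$. We have $\|u_i-u\|^2\to1-\|u\|^2$. As $u$ is not a maximizer, Lemma \ref{lem:compact} forces $\alpha=4\pi a$ and $u=0$.
\smallskip

\textit{Step 2.} Fix $x_0$ in the support of $m$. Given $\epsilon>0$, take a smooth $\eta:\re^2\to[0,1]$ which vanishes on $B_{\epsilon/2}(x_0)$ and equals $1$ outside $B_\epsilon(x_0)$. Since $u_i\to0$ in $L^2$,
$$
  \eta u_i\rightharpoonup0\qquad\text{and}\qquad\|\eta u_i\|^2\to\int\eta^2dm<1 .
$$
Hence $F_\Omega(\eta u_i)\to0$ by Lemma \ref{lem:compact}. We obtain $\Fsup\leq L_\Omega(x_0)$ by letting $i\to\infty$ and then $\epsilon\to0$ in
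$$
  F_\Omega(u_i)\leq F_\Omega(\eta u_i)+\int_{B_\epsilon(x_0)}\big(e^{\alpha u_i^2}-1\big)\,d\mu .
$$

\textit{Step 3.} Suppose $\beta>0$, so that $a<1$, and $x_0\neq0$. For $\epsilon<|x_0|/2$ and $v\in\Bone(\Omega)$, H\"older's inequality gives
$$
  \int_{B_\epsilon(x_0)}\big(e^{4\pi a v^2}-1\big)\,d\mu
  \leq\Big(\frac2{|x_0|}\Big)^{\beta}(\pi\epsilon^2)^{1-a}\Big(\int_\Omega e^{4\pi v^2}dx\Big)^{a}.
$$
By Moser's inequality $L_\Omega(x_0)=0$, which contradicts Step 2.
\end{proof}

\section{The Case of a Ball}\label{sec:ball}

In Sections \ref{sec:ball}--\ref{sec:domaintoball} we assume $\alpha=4\pi a$. All that we need about the ball is the following estimate.

\begin{theorem}\label{thm:ball}
Let $0<\epsilon\leq r$ and $0<\delta<1$. Then every $v\in\Bone(B_r)$ satisfies
$$
  \int_{B_\epsilon}e^{\alpha v^2}d\mu\leq
  \frac\pi a\,r^{2a}\left(\frac e{1-\delta}+\frac1\delta\Big(\frac\epsilon r\Big)^{2a\delta}\right).
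$$
\end{theorem}

\begin{remark}\label{rem:AS}
Choosing $B_r\supset\Omega$, $\epsilon=r$ and $\delta=1/2$ gives \eqref{eq:AS} for every $\beta\in[0,2)$. The proof of Theorem \ref{thm:ball} uses neither \eqref{eq:AS} nor Section \ref{sec:prelim}.
\end{remark}

The constant $e$ comes from the next lemma.

\begin{lemma}\label{lem:tail}
Let $w\in\mathcal K$ and $S\geq0$ satisfy $\int_S^\infty(w')^2\leq\delta<1$. Then
$$
  M:=\int_S^\infty e^{w(t)^2-t}\,dt\leq\frac e{1-\delta}.
$$
\end{lemma}

\begin{proof}
Replacing $w(t)$ by $w(\min\{t,N\})$ and using Fatou's lemma as $N\to\infty$, we may assume that $w$ is eventually constant. Then all the integrals below converge; those without limits are over $(0,\infty)$. Define
$$
  p(t)=\frac{e^{w(t)^2-t}}{M}\,\chi_{(S,\infty)}(t),\qquad P(t)=\int_t^\infty p,\qquad q=(1-\delta)P(1-P).
$$
Thus $p$ is a probability density, and $p,q>0$ on $(S,\infty)$.
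\smallskip

\textit{Step 1.} By Fubini's theorem,
$$
  \int tp=\int P,\qquad \int wp=\int w'P,\qquad
  \iint_{s<t}(t-s)\,p(s)p(t)\,ds\,dt=\int P(1-P).
$$
The Cauchy-Schwarz inequality gives $(\int w'P)^2\leq\int P^2$, and also $(w(t)-w(s))^2\leq\delta(t-s)$ for $S<s<t$. Writing the second moment as squared mean plus variance, we get
$$
  \int w^2p=\Big(\int wp\Big)^2+\iint_{s<t}\big(w(t)-w(s)\big)^2p(s)p(t)\,ds\,dt
  \leq\int P^2+\delta\int P(1-P).
$$
Subtracting $\int tp=\int P$ yields $\int(w^2-t)\,p\leq-\int q$.
\smallskip

\textit{Step 2.} On $(S,\infty)$ we have $\log M=w^2-t-\log p$. Integrate this identity against $p$, and use first Step 1 and then $p\log(q/p)\leq q-p$:
$$
  \log M\leq-\int_S^\infty(q+p\log p)\leq-\int_S^\infty(1+\log q)\,p .
$$
With the substitution $y=P(t)$, $dy=-p\,dt$, the right hand side becomes
\[
  -1-\int_0^1\log\big((1-\delta)\,y(1-y)\big)\,dy=1-\log(1-\delta).\qedhere
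\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:ball})]
By \eqref{eq:symm} we may assume that $v$ is radial. Set
$$
  t=2a\log\frac r{|x|},\qquad w(t)=\sqrt\alpha\,v(x),\qquad T=2a\log\frac r\epsilon .
$$
In polar coordinates one finds $\int_0^\infty(w')^2=\|v\|^2$, so that $w\in\mathcal K$, and
$$
  \int_{B_\epsilon}e^{\alpha v^2}d\mu=\frac\pi a\,r^{2a}\int_T^\infty e^{w^2-t}\,dt .
$$
Let $S\geq0$ be the smallest number with $\int_S^\infty(w')^2\leq\delta$. For $0\leq t<S$ we have $\int_t^\infty(w')^2>\delta$, hence $w(t)^2\leq t\int_0^t(w')^2\leq(1-\delta)t$. Together with Lemma \ref{lem:tail} this gives
\[
  \int_T^\infty e^{w^2-t}\,dt\leq\int_S^\infty e^{w^2-t}\,dt+\int_T^\infty e^{-\delta t}\,dt
  \leq\frac e{1-\delta}+\frac1\delta\Big(\frac\epsilon r\Big)^{2a\delta}.\qedhere
\]
\end{proof}

\section{From the Ball to the Domain}\label{sec:balltodomain}

Here we prove the lower bound for the supremum.

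\begin{theorem}\label{thm:lower}
If $0\in\Omega$, then
$$
  \Fsup>\frac{\pi e}{a}\,I_\Omega^{2a}.
$$
\end{theorem}

The test function will be an increasing function of $g$, so we need to know that the sets $U_s$ are not too small. The following bound is an integrated form of an estimate in \cite[Section 5]{CR}. We prove it directly.

\begin{lemma}\label{lem:area}
If $0\in\Omega$ and $s>0$ is a regular value of $g$, then
$$
  \mu(U_s)\geq\frac\pi a\,I_\Omega^{2a}\,e^{-2as}.
$$
\end{lemma}

\begin{proof}
The vector field $|x|^{2a}\nabla\log|x|=|x|^{-\beta}x$ has divergence $2a|x|^{-\beta}$, and its flux through $\partial B_\epsilon$ is $2\pi\epsilon^{2a}$, which tends to $0$ with $\epsilon$. Since $\log|x|=H-g$, on $\partial U_s$ we have $|x|=e^{H-s}$ and $\partial_\nu\log|x|=\partial_\nu H+|\nabla g|$. The divergence theorem therefore gives
$$
  2a\,e^{2as}\mu(U_s)=\int_{\partial U_s}e^{2aH}\,\partial_\nu H\,d\sigma+\int_{\partial U_s}e^{2aH}\,|\nabla g|\,d\sigma .
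$$
As $H$ is harmonic, the first integral equals $2a\int_{U_s}e^{2aH}|\nabla H|^2dx\geq0$. By Jensen's inequality and \eqref{eq:green} with $\varphi=H$, the second is at least $2\pi e^{2aH(0)}=2\pi I_\Omega^{2a}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:lower})]
\textit{Step 1.} Following \cite{CC}, let
$$
  w(t)=\begin{cases}
    t/2&\text{if }0\leq t\leq2,\\
    \sqrt{t-1}&\text{if }2\leq t\leq1+e^2,\\
    e&\text{if }t\geq1+e^2.
  \end{cases}
$$
Then $\int_0^\infty(w')^2=\frac12+\frac14\log e^2=1$. Since $\int_0^1e^{y^2}dy>1+\frac13+\frac1{10}>\frac e2$, integration over the three intervals gives
\begin{equation}\label{eq:test}
  \int_0^\infty e^{w^2-t}\,dt=\frac2e\int_0^1e^{y^2}dy+\frac{e^2-1}e+\frac1e>1+e .
\end{equation}

\textit{Step 2.} Define $u=\alpha^{-1/2}w(2ag)$. This function is constant near $0$, Lipschitz on $\Ob$ and zero on $\partial\Omega$. By the coarea formula and \eqref{eq:green} with $\varphi=1$,
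$$
  \|u\|^2=\frac{4a^2}{\alpha}\int_0^\infty w'(2as)^2\Big(\int_{\partial U_s}|\nabla g|\,d\sigma\Big)ds
  =2a\int_0^\infty w'(2as)^2\,ds=1,
$$
so $u\in\Bone(\Omega)$. The function $\Phi=e^{w^2}-1$ is bounded, Lipschitz and nondecreasing, with $\Phi(0)=0$. By Fubini's theorem and Lemma \ref{lem:area},
$$
  F_\Omega(u)=\int_\Omega\Phi(2ag)\,d\mu=\int_0^\infty\Phi'(t)\,\mu\big(U_{t/(2a)}\big)\,dt
  \geq\frac\pi a\,I_\Omega^{2a}\int_0^\infty\Phi'(t)\,e^{-t}\,dt .
$$
After an integration by parts the last integral is $\int_0^\infty e^{w^2-t}dt-1$, which exceeds $e$ by \eqref{eq:test}.
\end{proof}

\section{From the Domain to the Ball}\label{sec:domaintoball}

We now show that the same number bounds $L_\Omega(0)$ from above.

\begin{theorem}\label{thm:upper}
If $0\in\Omega$, then
$$
  L_\Omega(0)\leq\frac{\pi e}{a}\,I_\Omega^{2a}.
$$
\end{theorem}

Fix $r>0$ with $\overline{B_r}\subset\Omega$. By the maximum principle $H\geq\log r$, so we can define $\kappa\geq0$ by
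$$
  \kappa^2=\frac1{2\pi}\log\frac{I_\Omega}r .
$$

\begin{lemma}\label{lem:pointwise}
For every $u\in\Bone(\Omega)$ there is $v\in\Bone(B_r)$ such that
$$
  u(x)^2\leq v(x)^2+\Big(\kappa+\frac{2|x|}r\Big)^2\qquad\text{for almost every }x\in B_{r/2}.
$$
\end{lemma}

\begin{proof}
\textit{Step 1.} Write the orthogonal projection of $u$ onto the closed subspace $W_0^{1,2}(B_r)$ as $\lambda v$, where $\lambda\geq0$ is its norm and $v\in\Bone(B_r)$. Then
$$
  u=\lambda v+h,\qquad\lambda^2+\|h\|^2=\|u\|^2\leq1,
$$
and $h\in W_0^{1,2}(\Omega)$ is harmonic in $B_r$, being orthogonal to $C_c^\infty(B_r)$.
\smallskip

\textit{Step 2.} We claim that $|h(0)|\leq\kappa\|h\|$. Consider
$$
  k=\frac1{2\pi}\big(H-\log\max\{|x|,r\}\big)\in W_0^{1,2}(\Omega).
$$
For $\varphi\in C_c^\infty(\Omega)$ we have $\int_\Omega\nabla H\cdot\nabla\varphi=0$, and so
$$
  \langle k,\varphi\rangle=-\frac1{2\pi}\int_{\{|x|>r\}}\frac{x\cdot\nabla\varphi}{|x|^2}\,dx
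  =\frac1{2\pi r}\int_{\partial B_r}\varphi\,d\sigma .
$$
By continuity of the trace this holds for all $\varphi\in W_0^{1,2}(\Omega)$. If such a $\varphi$ is harmonic in $B_r$, the right hand side is $\varphi(0)$ by the mean value property. The choices $\varphi=k$ and $\varphi=h$ give $\|k\|^2=k(0)=\kappa^2$ and $h(0)=\langle k,h\rangle$. The claim follows.
\smallskip

\textit{Step 3.} For $y\in B_{r/2}$, the mean value property of $\nabla h$ on $B_{r/2}(y)$ shows that
$$
  |\nabla h(y)|\leq\Big(\frac{\pi r^2}4\Big)^{-1/2}\|h\|\leq\frac2r\,\|h\|.
$$
With Step 2 we obtain, almost everywhere in $B_{r/2}$,
$$
  |u(x)|\leq\lambda\,|v(x)|+\|h\|\Big(\kappa+\frac{2|x|}r\Big).
$$
Since $\lambda^2+\|h\|^2\leq1$, the lemma follows from the Cauchy-Schwarz inequality in $\re^2$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:upper})]
Let $0<\epsilon\leq r/2$ and $0<\delta<1$. By Lemma \ref{lem:pointwise} and Theorem \ref{thm:ball}, every $u\in\Bone(\Omega)$ satisfies
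$$
  \int_{B_\epsilon}e^{\alpha u^2}d\mu\leq e^{\alpha(\kappa+2\epsilon/r)^2}\,
  \frac\pi a\,r^{2a}\left(\frac e{1-\delta}+\frac1\delta\Big(\frac\epsilon r\Big)^{2a\delta}\right).
$$
Take the supremum over $u$, and let $\epsilon\to0$ and then $\delta\to0$. This gives the assertion, because $e^{4\pi a\kappa^2}r^{2a}=I_\Omega^{2a}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
Suppose that there is no maximizer. By Proposition \ref{prop:alternative} we have $\alpha=4\pi a$ and $\Fsup\leq L_\Omega(x_0)$ for some $x_0\in\Ob$, with $x_0=0$ if $\beta>0$. If $\beta=0$, the problem is invariant under translations, and we move $x_0$ to the origin. In either case
\begin{equation}\label{eq:contra}
  0\in\Ob\qquad\text{and}\qquad0<\Fsup\leq L_\Omega(0).
\end{equation}

\textit{Case 1: $0\in\Omega$.} Theorems \ref{thm:lower} and \ref{thm:upper} give $L_\Omega(0)<\Fsup$, contrary to \eqref{eq:contra}.
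\smallskip

\textit{Case 2: $0\in\partial\Omega$.} Since the boundary is smooth, for every small $\rho>0$ there is a point $z$ with $|z|=2\rho$ and $B_{2\rho}(z)\cap\Omega=\emptyset$. For large $R$ the annulus $A=\{\rho<|x-z|<R\}$ contains $\Ob$. On $\partial A$ we have
$$
  \log|x|\leq\log\big(|x-z|+2\rho\big)\leq\log\big(3|x-z|\big),
$$
and the last function is harmonic in $A$. The maximum principle gives $I_A\leq3|z|=6\rho$. Theorem \ref{thm:upper}, applied to $A$, now yields
$$
  L_\Omega(0)\leq L_A(0)\leq\frac{\pi e}a\,(6\rho)^{2a}.
$$
Letting $\rho\to0$ we find $L_\Omega(0)=0$, again contrary to \eqref{eq:contra}.
\end{proof}

\end{document}
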